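# Binary black holes to all orders in spin at second post-Minkowskian and next-to-leading post-Newtonian order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a canonical Hamiltonian for a binary black hole through order $G^2$, exact in the velocity, the mass ratio and both spins, for generic orbits and spin orientations. The input is the known one-loop scattering generator. We write the potential in terms of a complex separation vector whose components Poisson-commute, which lets us subtract the iterated first-order potential in closed form. The result is built from the two principal null congruences of a single effective Kerr geometry. Its slow-motion expansion gives the complete next-to-leading post-Newtonian dynamics at all orders in spin, odd as well as even. That potential is algebraic apart from one double integral, which starts at fifth order in spin. From fifth order on, the result depends on contact terms of the Kerr Compton amplitude. We allow for these in general and evaluate one current proposal explicitly.

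## I. Introduction

Gravitational waves from binary black holes (BBHs) carry information about the holes' spins and about the multipole moments that the spins induce. Modeling these effects for bound, precessing orbits requires a two-body Hamiltonian. This is usually computed one power of spin at a time, in a post-Newtonian (PN) expansion in $1/c$ or a post-Minkowskian (PM) expansion in $G$.

Vines and Steinhoff [1] summed the spin expansion at the leading PN order (LO) of each power of spin. They found the field of one Kerr black hole whose ring radius is the sum of the two individual ones. Their result was extended to all velocities at order $G$ in [2,3].

At order $G^2$, published Hamiltonians stop at finite order in spin. They reach fourth order in [4] and, at next-to-leading PN order (NLO), in [5]. Reference [6] reaches fifth order and conjectures the structure beyond it. The recent covariant model of [7] is exact in spin at order $G$ and quadratic in spin at order $G^2$. Scattering data at order $G^2$ are known to all orders in spin [8–12]. To turn them into a Hamiltonian one must subtract the iteration of the order-$G$ potential, including spin precession. The result must also stay regular at small momentum if it is to describe bound orbits.

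This paper carries out that subtraction at all orders in spin. The Hamiltonian is given by (2.10)–(2.16), and its NLO part by (2.18)–(2.20). We use the mass-shell formulation and generator matching employed in [7]. We also use the complex worldline of Newman and Winicour [13], whose Poisson structure was developed in [14].

Section II states the results, Sec. III derives and checks them, and Sec. IV concludes.

## II. BBH in the PM and PN approximations

We set $c=1$. The bodies $A=1,2$ have masses $m_A$ and rescaled rest-frame spins $\mathbf a_A=\mathbf S_A/m_A$, and $B$ labels the companion of $A$. As usual $M=m_1+m_2$, $\mu=m_1m_2/M$ and $\nu=\mu/M$. The center-of-mass variables obey

$$\{R^i,P_j\}=\delta^i_j,\qquad \{S_A^i,S_A^j\}=\epsilon^{ijk}S_A^k. \tag{2.1}$$

For total energy $E$, define

$$\gamma=\frac{E^2-m_1^2-m_2^2}{2m_1m_2},\quad g=2\gamma^2-1,\quad \mu_E=\frac{m_1m_2}{E},\quad \mathbf p=\frac{\mathbf P}{\mu_E},\quad \lambda_A=\frac{m_B}{E},$$

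$$\gamma_A=\sqrt{1+\lambda_A^2\mathbf p^2},\quad \mathbf v_A=\frac{\lambda_A\mathbf p}{\gamma_A},\quad \kappa_A=\frac{\lambda_A^2}{\gamma_A(\gamma_A+1)},\quad s_A=\mathbf p\cdot\mathbf a_A. \tag{2.2}$$

### A. The effective Kerr geometry and the leading order

The complex separation is $\mathbf z=\mathbf x+i\mathbf a$, with

$$\mathbf x=\mathbf R+\sum_A\frac{\lambda_A\,\mathbf a_A\times\mathbf p}{\gamma_A+1},\qquad \mathbf a=\sum_A(\mathbf a_A-\kappa_As_A\mathbf p). \tag{2.3}$$

Here $\mathbf x$ separates the covariant centers, and $\mathbf a$ is the sum of the Lorentz-contracted spins. Neither depends on $E$ at fixed $\mathbf P$. We write $\nabla=\partial/\partial\mathbf x$ and $\boldsymbol\partial=\partial/\partial\mathbf a$. These derivatives hold fixed $\mathbf p$ and any explicit $\mathbf a_A$.

Let $(r,\theta)$ be the oblate spheroidal coordinates of $\mathbf x$ with ring radius $a=|\mathbf a|$, and put

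$$\xi=\frac1{\sqrt{\mathbf z\cdot\mathbf z}}=\frac1{r+ia\cos\theta},\qquad \Sigma=\frac1{|\xi|^2},\qquad \boldsymbol\eta=\frac{\mathbf a\times\mathbf x}{r^2+a^2}. \tag{2.4}$$

The Hamiltonian of [1] is

$$H_{\rm LO}=\mu\left[\tfrac12\mathbf p^2-GM(1-2\mathbf p\cdot\boldsymbol\eta)\operatorname{Re}\xi\right], \tag{2.5}$$

with $E\to M$ and with (2.3) expanded to first order in $\mathbf p$.

At order $G^2$ we also need the unit vectors along the two principal null congruences of the Kerr geometry,

$$\mathbf n_\pm=\pm\frac{r\mathbf x+(\mathbf a\cdot\mathbf x)\mathbf a/r}{r^2+a^2}-\boldsymbol\eta. \tag{2.6}$$

To each polynomial in two auxiliary vectors $\mathbf q$ and $\mathbf n$ we assign a potential, by linearity and the rule

$$[\![\,q_{i_1}\cdots q_{i_k}f(\mathbf n)\,]\!]=(-i)^k\nabla_{i_1}\cdots\nabla_{i_k}\frac{f(\mathbf n_+)+f(\mathbf n_-)}{2\Sigma}. \tag{2.7}$$

We abbreviate

$$\boldsymbol\ell=i\mathbf q\times\mathbf n,\quad \tau=\tfrac12\mathbf q^2,\quad \omega=-\tfrac12\mathbf p\cdot\boldsymbol\ell,\quad p_n=\mathbf p\cdot\mathbf n,$$

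$$N=\gamma+p_n,\quad h=g+2\gamma p_n,\quad J=2(N^2+h),$$

$$n_A=\mathbf n\cdot\mathbf a_A,\quad \ell_A=\boldsymbol\ell\cdot\mathbf a_A,\quad t_A=i\mathbf q\cdot(\mathbf p\times\mathbf a_A),\quad \delta_A=\frac{s_A}{\gamma+1}+\kappa_1s_1+\kappa_2s_2.$$

### B. The Compton factor

The nonlinear response of body $A$ enters through its opposite-helicity Compton amplitude. With $\hat{\mathbf a}_A=\mathbf a_A+s_A\mathbf p/(\gamma+1)$, define

$$X=\boldsymbol\ell\cdot\hat{\mathbf a}_A,\quad Y=\mathbf q\cdot\mathbf a_A,\quad \zeta=2\omega|\mathbf a_A|,\quad W=\frac{2\omega(s_A+\mathbf n\cdot\hat{\mathbf a}_A)}{N}. \tag{2.8}$$

We write this amplitude as the nonspinning one times $e^XF_A$. The Teukolsky equation gives $F_A=e^W$ through fourth order in $\mathbf a_A$ [15]. At higher orders, contact terms enter, and their values for a physical black hole are still under study [15,17].

Our derivation needs only the condition that

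$$\frac{\tau N^4}{\omega^2}(F_A-1-W)$$

be polynomial in $\mathbf q$, $\mathbf n$ and $\mathbf p$ at each order in spin. This expresses the absence of spurious poles and the Kerr residues at $\omega=0$. Adding contact terms preserves it.

For explicit results we take the conservative all-spin amplitude of Cangemi et al. [16], which is Eq. (2.11) of [11] with their $\alpha=\eta=0$. In terms of divided differences $\exp[\cdots]$ of the exponential function, it reads

$$\begin{aligned}e^XF_A={}&e^X\Big(\cosh\zeta+W\frac{\sinh\zeta}{\zeta}\Big)+(W^2-\zeta^2)\Big\{\exp[X{+}\zeta,X{-}\zeta,Y]\\&+\Big(X+W-Y+\tfrac12\big[(X+W)^2-Y^2\big]\partial_X\Big)\exp[X{+}\zeta,X{-}\zeta,Y,-Y]\Big\}.\end{aligned} \tag{2.9}$$

We have used the on-shell Gram identity $(X+W)^2-Y^2=\tau(W^2-\zeta^2)/2\omega^2$. The condition above holds because (2.9) is quartic in $W$, and both $W$ and $\zeta$ carry a factor $\omega$.

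### C. To all orders in spin at second post-Minkowskian order

Our main result is that the conservative dynamics through order $G^2$ is generated by the solution $H=E(\mathbf R,\mathbf P,\mathbf S_1,\mathbf S_2)$ of

$$\mathbf p^2=\gamma^2-1+2GE\,U_1+2G^2E^2\,U_2, \tag{2.10}$$

where

$$U_1=(g-2\gamma\,\mathbf p\cdot\boldsymbol\eta)\operatorname{Re}\xi, \tag{2.11}$$

$$U_2=\gamma^2\big[\operatorname{Re}(\xi^2)-2\boldsymbol\eta^2(\operatorname{Re}\xi)^2\big]-\gamma\operatorname{Re}\big(\bar\xi\,T_i\Pi^{ij}\eta_j\big)+\tfrac14[\![\mathcal N]\!]. \tag{2.12}$$

The middle term of (2.12) contains

$$\begin{aligned}\mathbf T&=g\nabla\xi+2i\gamma\,\mathbf p\times\nabla\xi-\gamma(\mathbf p\cdot\nabla)(\xi\boldsymbol\eta),\\ \Pi^{ij}&=\sum_A\frac{2\lambda_A}{\gamma_A}\Big[\epsilon^{ijk}(\mathbf a_A+\gamma_A\kappa_As_A\mathbf p)^k+i\lambda_As_A(\delta^{ij}-v_A^iv_A^j)\Big].\end{aligned} \tag{2.13}$$

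The last term contains

$$\mathcal N=J+4\gamma^2-\frac{4\mu_EN^3(4p_n+N\boldsymbol\ell\cdot\mathbf a)}{(E+M)(\gamma+1)}+\sum_A\lambda_A(2\mathcal N_A'+\mathcal N_A''), \tag{2.14}$$

$$\mathcal N_A'=J\omega n_A+(N^3-2\gamma h)\ell_A+\Big(\frac{N^3}{\gamma+1}-gh\kappa_A\Big)t_A+\Big(\frac{g^2\lambda_A^2}{\gamma_A^2}-4\gamma^2-J\Big)\omega\,\mathbf v_A\cdot\mathbf a_A, \tag{2.15}$$

$$\mathcal N_A''=\frac{\tau N^4}{\omega^2}\Big(e^{-2\omega\delta_A}F_A-1-W+2\omega\delta_A\Big). \tag{2.16}$$

The factor $\omega^2$ in (2.16) divides out at each order in spin. All coefficients are analytic at $E=M$ and $\mathbf P=0$, so (2.10) has a regular PN expansion.

Only $\mathcal N_A''$ is an infinite series in $\mathbf q$. For the amplitude (2.9), its exponentials merely translate $\mathbf x$ and $\mathbf a$. It therefore sums to finite-dimensional integrals of algebraic functions.

To solve (2.10), put $\Phi=\mu_E^2(GEU_1+G^2E^2U_2)$ and $\mu_r=\frac12\,d[\mu_E^2(\gamma^2-1)]/dE$. Lagrange inversion gives

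$$H=\Big[E-\frac{\Phi}{\mu_r}+\frac1{2\mu_r}\frac{\partial}{\partial E}\frac{\Phi^2}{\mu_r}\Big]_{E=\sum_A\sqrt{m_A^2+\mathbf P^2}}+O(G^3), \tag{2.17}$$

with the derivative taken at fixed $\mathbf R$, $\mathbf P$ and $\mathbf S_A$.

### D. Next-to-leading-order couplings to all orders in spin

The LO and NLO terms at every power of spin follow from (2.10) with $U_1$ as above and with $U_2=U_{\rm even}+U_{\rm odd}$ kept to first order in $\mathbf p$. In $U_2$ we may now set $\lambda_A=m_B/M$. Define

$$\boldsymbol\sigma^*=\sum_A\lambda_A\mathbf a_A,\quad \boldsymbol\sigma^{**}=\sum_A\lambda_A^2\mathbf a_A,\quad \Lambda=-\frac{\mathbf p\cdot\boldsymbol\eta}{\Sigma},\quad Q_A=(\mathbf a_A\cdot\boldsymbol\partial)^2-(\mathbf a_A\times\nabla)^2.$$

The vector $\boldsymbol\sigma^*$ is the effective test spin of [1]. For the amplitude (2.9), the even-in-spin part is

$$U_{\rm even}=\frac{3r^2+a^2}{\Sigma(r^2+a^2)}+\frac2\Sigma\,\boldsymbol\sigma^*\cdot\big[\operatorname{Re}(\xi^2\mathbf z)\times\boldsymbol\eta\big]+\frac14\Big[\sum_A\lambda_AQ_A-(2\boldsymbol\sigma^*+\nu\mathbf a)\cdot\boldsymbol\partial\Big]\frac1\Sigma. \tag{2.18}$$

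The odd-in-spin part is

$$\begin{aligned}U_{\rm odd}={}&\Big[2-\nu+2\boldsymbol\sigma^*\cdot\Big(2\operatorname{Im}(\xi^2\mathbf z)+\frac{\mathbf a}{r^2+a^2}\Big)-\Big(\nu\mathbf a+\frac32\boldsymbol\sigma^*\Big)\cdot\boldsymbol\partial\Big]\Lambda\\&+\frac14\sum_A\lambda_A\Big\{\Big(2-\frac13\mathbf a_A\cdot\boldsymbol\partial\Big)Q_A\Lambda+\Big(5-\lambda_A^2+\frac13Q_A\Big)(\mathbf p\times\mathbf a_A)\cdot\nabla\frac1\Sigma\\&\qquad\qquad\quad+\mathbf p\cdot(\mathbf a_A-\boldsymbol\sigma^{**})\;\mathbf a_A\cdot(\nabla\times\boldsymbol\partial)\frac1\Sigma\Big\}+\mathcal R,\end{aligned} \tag{2.19}$$

where

$$\begin{aligned}\mathcal R=-\frac1{24}\sum_A\lambda_A&\big[(\mathbf a_A\cdot\boldsymbol\partial)^2+(\mathbf a_A\cdot\nabla)^2\big]^2\int_0^1\!dw\,w(1-w)^3\int_{-1}^1\!du\\&\times\Big[(\mathbf p\times\mathbf a_A)\cdot\nabla\frac1\Sigma-\mathbf a_A\cdot\boldsymbol\partial\Lambda\Big]_{\mathbf x\to\mathbf x-iwu\,\mathbf a_A,\;\;\mathbf a\to\mathbf a-w\,\mathbf a_A}.\end{aligned} \tag{2.20}$$

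The term $\mathcal R$ starts at fifth order in spin. Everything else is algebraic in $\mathbf x$ and $\mathbf a$, and at most cubic in the explicit $\mathbf a_A$.

## III. Derivation of the result

We first evaluate the two-graviton integrals and state the scattering data to be matched. We then compute the brackets of $\mathbf z$, iterate $U_1$, and subtract. All functions are treated as power series in the spins, and integrals are dimensionally regularized.

### A. Two-graviton integrals

We claim that (2.7) equals

$$[\![f]\!]=\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\frac{(4\pi)^2}{\mathbf k_1^2\mathbf k_2^2}\,f\,e^{i\mathbf k_1\cdot\mathbf z+i\mathbf k_2\cdot\bar{\mathbf z}}, \tag{3.1}$$

with $\mathbf q=\mathbf k_1+\mathbf k_2$, $\boldsymbol\ell=\mathbf k_2-\mathbf k_1$ and $\mathbf n=i\mathbf k_1\times\mathbf k_2/\tau$.

The exponent is $i\mathbf q\cdot\mathbf x+\boldsymbol\ell\cdot\mathbf a$, so a factor $\boldsymbol\ell$ acts as $\boldsymbol\partial$. Numerator terms proportional to $\mathbf k_1^2$ or $\mathbf k_2^2$ give scaleless integrals and can be dropped. Hence we may set $\mathbf k_1\cdot\mathbf k_2=\tau$, $\mathbf n^2=1$, $\mathbf n\cdot\mathbf q=0$ and $\boldsymbol\ell=i\mathbf q\times\mathbf n$.

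Rotational symmetry about $\mathbf q$ reduces the loop integral to the scalar one, $1/(8|\mathbf q|)$, times an average $\langle\cdot\rangle$ over unit vectors $\mathbf n\perp\mathbf q$. This is the standard triangle reduction [8,11]:

$$[\![f]\!]=\int\frac{d^3q}{4\pi|\mathbf q|}\big\langle f\,e^{i\mathbf q\cdot(\mathbf x+\mathbf n\times\mathbf a)}\big\rangle. \tag{3.2}$$

Now write $\langle\cdot\rangle=(|\mathbf q|/2\pi)\int d\Omega_n\,\delta(\mathbf q\cdot\mathbf n)\,(\cdot)$ and integrate over $\mathbf q$ first. For $f=f(\mathbf n)$,

$$[\![f]\!]=\frac12\int d\Omega_n\,f(\mathbf n)\,\delta^{(2)}(\mathbf x_\perp+\mathbf n\times\mathbf a),$$

where $\perp$ refers to $\mathbf n$. The support is $\mathbf x=\rho\,\mathbf n+\mathbf a\times\mathbf n$. Solving with $\mathbf n^2=1$ gives $\rho=\pm r$ and $\mathbf n=\mathbf n_\pm$. At these points the argument of the delta function varies by $-\rho\,\delta\mathbf n+(\mathbf a\cdot\mathbf n)\,\delta\mathbf n\times\mathbf n$. The Jacobian is therefore $r^2+(\mathbf a\cdot\mathbf n)^2=\Sigma$, which proves (2.7). In particular,

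$$[\![1]\!]=\frac1\Sigma,\qquad [\![p_n]\!]=\Lambda. \tag{3.3}$$

We will integrate along free trajectories $\mathbf x+t\mathbf p$ with $\mathbf p^2=\gamma^2-1$. This sets $\mathbf p\cdot\mathbf q=0$, so that $\omega=\mathbf p\cdot\mathbf k_1$ and

$$\mathbf p=p_n\mathbf n+\frac{\omega}{\tau}\boldsymbol\ell,\qquad p_n^2=\mathbf p^2+\frac{2\omega^2}{\tau},\qquad \frac{\tau(N^4-h^2)}{\omega^2}=J. \tag{3.4}$$

Together with $\boldsymbol\ell\times\mathbf n=-i\mathbf q$, this gives

$$t_A=2\omega n_A+p_n\ell_A,\qquad s_A=p_nn_A+\frac{\omega\ell_A}{\tau},\qquad p_ns_A-\mathbf p^2n_A=\frac{\omega t_A}{\tau}. \tag{3.5}$$

The first of these holds for any $\mathbf p$.

Principal-value poles $1/\omega$ and $1/\omega^2$ also occur under the time integral. By (3.4), every integrand reduces to terms at most linear in $p_n$. Terms odd in $\omega$ or $p_n$ vanish by reflection. The only pole term left is a multiple of $1/\omega^2$. Its integral vanishes in three dimensions, as it must since the Newtonian scattering angle is odd in $G$. Thus (3.2) still holds, with $\langle\cdot\rangle$ the Hadamard finite part. Total derivatives along the circle have zero finite part.

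### B. The scattering generator

Conservative scattering is a canonical map, generated by a function $\chi=\chi_1+\chi_2+\cdots$ on the free phase space. Through order $G^2$, $\chi$ is the worldline eikonal with time-symmetric propagators [18]. It is expressed in terms of the covariant impact parameter, the transverse part of $\mathbf x$ [19]. We take two published results as input.

The first is the coupling of the linearized Kerr fields [2],

$$\chi_1=\mu_EGE\int dt\,U_1. \tag{3.6}$$

The second is the one-loop triple cut, Eq. (3.27) of [11]. In our variables it gives

$$\chi_2=\frac{\mu_EG^2E^2}{4}\int dt\,[\![\mathcal C]\!],\qquad \mathcal C=\frac{\tau N^4}{\omega^2}\sum_A\lambda_Ae^{-2\omega\delta_A}F_A. \tag{3.7}$$

To see this, consider the term in which $B$ sources both gravitons, and work in the rest frame of $B$. The graviton momenta are spatial. Body $A$ has four-velocity $(\gamma,\mathbf p)$ and spin four-vector $(s_A,\hat{\mathbf a}_A)$. The spinor bilinear of the two gravitons is proportional to the null vector $(1,-\mathbf n)$. Its contractions with these two vectors are $N$ and $s_A+\mathbf n\cdot\hat{\mathbf a}_A$.

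The variables $x,y,z,w$ of [11] thus become $X,\pm Y,\pm\zeta,-W$. The opposite-helicity cut is proportional to $(\tau N^4/\omega^2)\,e^{\boldsymbol\ell\cdot\mathbf a_B+X}F_A$, and (2.3) gives

$$\boldsymbol\ell\cdot\mathbf a_B+X=\boldsymbol\ell\cdot\mathbf a-2\omega\delta_A.$$

The same-helicity cuts are proportional to $\tau e^{\pm\mathbf q\cdot\mathbf a}/\omega^2$ and integrate to zero. The normalization and spin orientation in (3.7) reproduce the known nonspinning and spin-orbit terms [20].

Any further conservative contact term, of either helicity, has no pole in $\omega$. It adds its own triangle integral to $U_2$ and leaves the subtraction below unchanged.

### C. Poisson brackets of the complex separation

At fixed $E$, the orbits of (2.10) are reparametrized orbits of

$$K=\tfrac12\mathbf p^2-GEU_1-G^2E^2U_2$$

at $K=(\gamma^2-1)/2$. Multiply all brackets by $\mu_E$, so that $\{R^i,p_j\}=\delta^i_j$. Then

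$$\{z^i,p_j\}=\delta^i_j,\qquad \{z^i,z^j\}=0,\qquad \{z^i,\bar z^j\}=\Pi^{ij}. \tag{3.8}$$

These are equal-time, two-body versions of the brackets in [14]. The first is immediate. The spin-dependent parts of the other two are additive over the bodies, so it suffices to treat one body of unit mass, with momentum $\mathbf u$, Lorentz factor $\Gamma$ and spin $\mathbf S$.

Its rotation and boost generators are $\mathbf J=\mathbf R\times\mathbf u+\mathbf S$ and $\mathbf K=\Gamma\mathbf R+\mathbf u\times\mathbf S/(\Gamma+1)$. Substitution of (2.3) shows that

$$\mathbf K+i\mathbf J=\Gamma\mathbf z+i\mathbf z\times\mathbf u.$$

This determines $\mathbf z$. The brackets of $\mathbf K+i\mathbf J$ and $\mathbf u$ close among themselves, with no reference to spin. Hence $\{z^i,z^j\}$ is a spin-independent polynomial in $\mathbf z$, with coefficients depending on $\mathbf u$. It vanishes for real $\mathbf z$, which is the spinless case, and so it vanishes identically.

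It follows that $\{z^i,\bar z^j\}=-2i\{z^i,\operatorname{Im}z^j\}$. Take $\mathbf u$ along the third axis, with $v=|\mathbf u|/\Gamma$ and transverse indices $I,L$. Direct differentiation gives

$$\{z^I,\bar z^L\}=2(\epsilon^{IL}+iv\delta^{IL})S^3,\qquad \{z^3,\bar z^3\}=\frac{2ivS^3}{\Gamma^2},$$

$$\{z^I,\bar z^3\}=-\{z^3,\bar z^I\}=\frac{2\epsilon^{I3L}S^L}{\Gamma}.$$

Restoring the factor $\lambda_A$ and summing over the bodies gives (2.13).

### D. Iteration of the first-order potential

The first-order generator of $K$ is (3.6). At second order [18],

$$\frac{\chi_2}{\mu_EG^2E^2}=\int dt\,U_2+\mathcal I,\qquad \mathcal I=\frac12\int dt\;dU_1(\delta\varphi). \tag{3.9}$$

Here $\delta\varphi$ is the time-symmetric linear response of the phase-space coordinates $\varphi^a$ to the source $dU_1$. If $\mathcal L$ is the Lie derivative along the free flow $V$, the response to any source $j$ obeys $\mathcal L\,\delta\varphi^a=-\{\varphi^a,\varphi^b\}j_b$.

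We first separate the gravitomagnetic field strength from its potential, in the spirit of [14]. The one-form $\alpha=2\operatorname{Re}(\xi\,\boldsymbol\eta\cdot d\mathbf z)$ satisfies

$$d\alpha=\operatorname{Im}\big(\epsilon_{ijk}\nabla_k\xi\;dz^i\wedge dz^j\big). \tag{3.10}$$

Indeed, the right side is closed because $\xi$ is harmonic, and it vanishes on $\mathbf a=0$. The homotopy formula along $\mathbf x+iw\mathbf a$ therefore gives it the primitive

$$2\operatorname{Re}\int_0^1dw\,\xi_w^3\,(\mathbf a\times\mathbf x)\cdot(d\mathbf x+iw\,d\mathbf a),\qquad \xi_w=\xi(\mathbf x+iw\mathbf a).$$

This equals $\alpha$, by the elementary integrals

$$\operatorname{Re}\int_0^1\xi_w^3\,dw=\frac{\operatorname{Re}\xi}{r^2+a^2},\qquad \operatorname{Im}\int_0^1w\,\xi_w^3\,dw=\frac{\operatorname{Im}\xi}{r^2+a^2}.$$

Since $U_1=g\operatorname{Re}\xi-\gamma\,\alpha(V)$, Cartan's formula yields

$$dU_1=j-\gamma\mathcal L\alpha,\qquad j=\operatorname{Re}\big[(g\nabla\xi+2i\gamma\,\mathbf p\times\nabla\xi)\cdot d\mathbf z\big].$$

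The response to $-\gamma\mathcal L\alpha$ is $\gamma Z$, with $Z^a=\{\varphi^a,\varphi^b\}\alpha_b$. By (3.8), its $\mathbf z$ component is $\Pi^{ij}\bar\xi\eta_j$ and its $\mathbf p$ component is $-2\boldsymbol\eta\operatorname{Re}\xi$. Boundary terms vanish because $\alpha$ decays as $|\mathbf x|^{-2}$. An integration by parts then gives

$$\mathcal I=\mathcal I_j+\gamma\int dt\,\big(j-\tfrac12\gamma\mathcal L\alpha\big)(Z),$$

where $\mathcal I_j$ is the iteration of $j$ alone. Using $j-\frac12\gamma\mathcal L\alpha=\operatorname{Re}(\mathbf T\cdot d\mathbf z)-\gamma\operatorname{Re}\xi\;\boldsymbol\eta\cdot d\mathbf p$, we find

$$\mathcal I=\mathcal I_j+\int dt\,\Big[2\gamma^2\boldsymbol\eta^2(\operatorname{Re}\xi)^2+\gamma\operatorname{Re}\big(\bar\xi\,T_i\Pi^{ij}\eta_j\big)\Big]. \tag{3.11}$$

To find $\mathcal I_j$, write $j=\mathbf F\cdot d\mathbf z+\bar{\mathbf F}\cdot d\bar{\mathbf z}$. The response obeys

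$$\delta\dot{\mathbf p}=\mathbf F+\bar{\mathbf F},\qquad \delta\dot z^i=\delta p^i-\Pi^{ij}\bar F_j.$$

The Fourier modes of $\mathbf F$ and $\bar{\mathbf F}$ are $\frac i2\mathbf f_1$ and $\frac i2\mathbf f_2$ times those of $\xi$ and $\bar\xi$. From $\mathbf k_1\times\mathbf n=i\mathbf k_1$, $\mathbf k_2\times\mathbf n=-i\mathbf k_2$ and (3.4),

$$\begin{aligned}\mathbf f_1&=g\mathbf k_1+2i\gamma\,\mathbf p\times\mathbf k_1=h\mathbf k_1-2\gamma\omega\mathbf n,\\ \mathbf f_2&=g\mathbf k_2-2i\gamma\,\mathbf p\times\mathbf k_2=h\mathbf k_2+2\gamma\omega\mathbf n.\end{aligned}$$

Therefore

$$\mathbf f_1\cdot\mathbf f_2=\tau h^2-4\gamma^2\omega^2,\quad \mathbf f_1\times\mathbf f_2=-i\tau h(g\mathbf n+2\gamma\mathbf p),\quad \mathbf p\cdot\mathbf f_1=-\mathbf p\cdot\mathbf f_2=g\omega. \tag{3.12}$$

The $\mathbf F\mathbf F$ term has no precession contribution, because $\{z^i,z^j\}=0$. Its integrand is

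$$\frac{\mathbf f_1\cdot(g\mathbf k_2+2i\gamma\,\mathbf p\times\mathbf k_2)}{8\omega^2}=\frac{\tau}{8\omega^2}-\frac{\gamma^2}{2},$$

multiplied by $e^{i\mathbf q\cdot\mathbf z}$. This exponential does not depend on the loop momentum, so the pole integrates to zero and $-\frac12\gamma^2\xi^2$ remains. Adding the conjugate and the mixed term,

$$\mathcal I_j=\int dt\,\Big[-\gamma^2\operatorname{Re}(\xi^2)+\tfrac14[\![\mathcal B]\!]\Big],\qquad \mathcal B=f_{1i}\Big(\frac{\delta^{ij}}{\omega^2}+\frac{i\Pi^{ij}}{\omega}\Big)f_{2j}. \tag{3.13}$$

Insert (2.13) and (3.12), and use (3.5) with $1/\gamma_A=1-\kappa_A\mathbf p^2$. The result is

$$\begin{aligned}\mathcal B=\frac{\tau h^2}{\omega^2}-4\gamma^2+2\sum_A\lambda_A\Big\{&\frac{\tau h^2n_A}{\omega}+2\gamma h\ell_A+gh\kappa_At_A\\&-\mathbf v_A\cdot\mathbf a_A\Big[\frac{\tau h^2}{\omega}+\Big(\frac{g^2\lambda_A^2}{\gamma_A^2}-4\gamma^2\Big)\omega\Big]\Big\}.\end{aligned} \tag{3.14}$$

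The iteration is thus exactly linear in the explicit spins. All its other spin dependence is through $\mathbf z$.

### E. Subtraction

By (3.7), (3.9), (3.11) and (3.13), the potential (2.12) gives the correct $\chi_2$ if $[\![\mathcal N]\!]$ and $[\![\mathcal C-\mathcal B]\!]$ have the same time integral. Let $\lambda=\lambda_1+\lambda_2=M/E$. By the definition (2.16),

$$\mathcal C=\frac{\tau N^4}{\omega^2}\Big[\lambda+\sum_A\lambda_A(W-2\omega\delta_A)\Big]+\sum_A\lambda_A\mathcal N_A''.$$

Equation (3.5) gives

$$\frac{\tau N^4W}{\omega^2}=\frac{2\tau N^4n_A}{\omega}+2N^3\Big(\ell_A+\frac{t_A}{\gamma+1}\Big). \tag{3.15}$$

On the free mass shell, $\gamma_A=\lambda_A\gamma+\lambda_B$. The coefficient of $s_A$ in $\sum_C\lambda_C\delta_C$ is therefore $(\gamma_A-\lambda/\gamma_A)/\mathbf p^2$. Since $\mathbf p\cdot\mathbf a=\sum_As_A/\gamma_A$, we obtain

$$\sum_A\lambda_A\delta_A=\sum_A\lambda_A\,\mathbf v_A\cdot\mathbf a_A-(\lambda-1)\frac{\mathbf p\cdot\mathbf a}{\mathbf p^2}. \tag{3.16}$$

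Now subtract (3.14), using the last identity of (3.4):

$$\mathcal C-\mathcal B=J+4\gamma^2+\sum_A\lambda_A(2\mathcal N_A'+\mathcal N_A'')+(\lambda-1)\,\tau N^4\Big(\frac1{\omega^2}+\frac{2\,\mathbf p\cdot\mathbf a}{\mathbf p^2\omega}\Big). \tag{3.17}$$

The poles containing the individual spins have cancelled. The remaining poles are a total derivative, up to regular terms. To show this, let $D$ be the derivative along the circle, normalized by $D\mathbf n=-\boldsymbol\ell$. Then $D\boldsymbol\ell=-2\tau\mathbf n$, $Dp_n=2\omega$ and $D\omega=\tau p_n$. With (3.4),

$$D\Big(\frac{N^4p_n}{\omega}e^{\boldsymbol\ell\cdot\mathbf a}\Big)=\Big[2N^3(4p_n+N\boldsymbol\ell\cdot\mathbf a)-\tau N^4\Big(\frac{\mathbf p^2}{\omega^2}+\frac{2\,\mathbf p\cdot\mathbf a}{\omega}\Big)\Big]e^{\boldsymbol\ell\cdot\mathbf a}. \tag{3.18}$$

The last term of (3.17) can therefore be replaced by $2(\lambda-1)N^3(4p_n+N\boldsymbol\ell\cdot\mathbf a)/(\gamma^2-1)$. Its apparent singularity at $\gamma=1$ cancels, because

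$$\frac{2(\lambda-1)}{\gamma^2-1}=-\frac{4\mu_E}{(E+M)(\gamma+1)}.$$

This gives (2.14). The Hamiltonian (2.10) thus reproduces both $\chi_1$ and $\chi_2$.

### F. Post-Newtonian approximation

Matching the generator also fixes the bound dynamics, by the usual argument for local Hamiltonians [21]. Suppose two such Hamiltonians have the same $\chi_1$ and $\chi_2$. At the lowest order in $G$ at which they differ, the difference integrates to zero along free trajectories. At each PN and spin order its Fourier transform is polynomial in $\mathbf P$ and vanishes for $\mathbf q\cdot\mathbf P=0$. It is therefore divisible by $\mathbf q\cdot\mathbf P$. The quotient is again polynomial, and it generates a canonical transformation that removes the difference. The two Hamiltonians are thus equivalent up to regular terms of order $G^3$.

At fixed $\mathbf a_A$, a term with $j$ powers of $G$ and $k$ powers of $\mathbf P$ is of order $c^{2-2j-k}$. The NLO terms are of order $c^{-2}$ for even powers of spin and $c^{-3}$ for odd powers. They therefore have $j\le2$, and $k\le1$ when $j=2$. This justifies the truncation in Sec. II D.

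To first order in $\mathbf p$, the terms of (2.14) outside the sum are

$$8(1+p_n)-\nu\big[4p_n+(1+4p_n)\boldsymbol\ell\cdot\mathbf a\big]. \tag{3.19}$$

The first identity in (3.5) gives

$$2\mathcal N_A'=-(2+6p_n)\ell_A+(5-\lambda_A^2)t_A. \tag{3.20}$$

For $\mathcal N_A''$ we need $F_A$ through third order in $\mathbf p$. Expression (2.9) is the mean of two quartic polynomials in $X+W$. They interpolate the exponential at the four points $X\pm\zeta$, $\pm Y$, with either $X+\zeta$ or $X-\zeta$ repeated. The interpolation remainder formula gives

$$F_A=e^W-W(W^2-\zeta^2)(X^2-Y^2)\,e^{-X}\exp[X,X,X,X,Y,-Y]+O(p^4).$$

By the Hermite–Genocchi formula,

$$I\equiv e^{-X}\exp[X,X,X,X,Y,-Y]=\frac1{12}\int_0^1dw\,w(1-w)^3\int_{-1}^1du\,e^{-wX+wuY}.$$

At lowest order $X=\ell_A$, $W=2\omega n_A=t_A-p_n\ell_A$, and $\tau(W^2-\zeta^2)/\omega^2=2(\ell_A^2-Y^2)$. Also $2(s_A-\delta_A)=\mathbf p\cdot(\mathbf a_A-\boldsymbol\sigma^{**})$. Hence

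$$\begin{aligned}\mathcal N_A''={}&\mathbf q^2n_A^2\Big[1+2p_n+\frac13(t_A-p_n\ell_A)\Big]+\mathbf q^2n_A\;\mathbf p\cdot(\mathbf a_A-\boldsymbol\sigma^{**})\\&-2(t_A-p_n\ell_A)(\ell_A^2-Y^2)^2I.\end{aligned} \tag{3.21}$$

Inside $[\![\cdot]\!]$ we have $\mathbf q\to-i\nabla$, $\boldsymbol\ell\to\boldsymbol\partial$, $\mathbf q^2\mathbf n\to\nabla\times\boldsymbol\partial$ and $\mathbf q^2n_A^2\to Q_A$. By (3.3), every term is then a derivative of $1/\Sigma$ or $\Lambda$. The last line of (3.21) gives (2.20).

In the remaining terms of (2.12), use $\nabla\xi=-\xi^3\mathbf z$, $\boldsymbol\eta\cdot\mathbf z=0$ and

$$\Pi^{ij}=2\epsilon^{ijk}\sigma^{*k}+2i\delta^{ij}\,\mathbf p\cdot\boldsymbol\sigma^{**}+O(p^2).$$

They become

$$\frac{r^2-a^2}{\Sigma(r^2+a^2)}+\frac2\Sigma\boldsymbol\sigma^*\cdot\big[\operatorname{Re}(\xi^2\mathbf z)\times\boldsymbol\eta\big]+2\Lambda\,\boldsymbol\sigma^*\cdot\Big[2\operatorname{Im}(\xi^2\mathbf z)+\frac{\mathbf a}{r^2+a^2}\Big].$$

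Adding these contributions gives (2.18) and (2.19).

### G. Connection to the test-body limits

We give two checks that do not use the iteration of Sec. III D.

*Kerr geodesics.* Let $m_2\to0$ with $\mathbf a_2=0$, and set $G=1$. Write $p_r=\mathbf p\cdot\partial\mathbf x/\partial r$. Then (2.12) reduces to

$$2\Sigma U_2=\gamma^2\Big(3+\frac{4r^2}{r^2+a^2}\Big)-1-4\gamma\,\mathbf p\cdot\boldsymbol\eta+p_r^2+(\mathbf p\cdot\boldsymbol\eta)^2.$$

In the exact Kerr mass shell [22], substitute $r_{\rm BL}=r+M+M^2/2\varrho$ for the Boyer–Lindquist radius, where $\varrho=r+\sqrt{r^2+a^2}$. The mass shell takes the form (2.10), with the same $U_1$. Its second-order potential exceeds ours by

$$\frac1{2\Sigma}\Big\{\frac r\varrho\big[\mathbf p^2-(\mathbf p\cdot\boldsymbol\eta)^2\big]-p_r^2\Big\}=\frac12\,\mathbf p\cdot\nabla\frac{p_r}{\varrho}.$$

This is a total derivative, so the two agree up to a canonical transformation, at all orders in spin and velocity.

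*Aligned spins.* For any mass ratio, the motion is planar and $x_\parallel=\mathbf x\cdot\mathbf p/|\mathbf p|$ is conjugate to $|\mathbf p|$. Expanding the radial action gives

$$\frac{\chi_2}{\mu_EG^2E^2}=\int\frac{dx_\parallel}{|\mathbf p|}U_2+\frac{\partial}{\partial\mathbf p^2}\int\frac{dx_\parallel}{|\mathbf p|}U_1^2, \tag{3.22}$$

at fixed $E$ and fixed canonical angular momentum. Let $L=|\mathbf x\times\mathbf p|$, and measure the spins along $\mathbf x\times\mathbf p$. Through cubic order in spin, (2.18) and (2.19) give

$$U_2=\frac3{x^2}+\frac{C_1L+C_2}{x^4}+\frac{C_3L}{x^6},$$

$$\begin{aligned}C_1&=2(\nu-1)a-\sigma^*+\tfrac12\textstyle\sum_A\lambda_A^3a_A,\\ C_2&=(1-\tfrac12\nu)a^2+a\sigma^*-\tfrac12\textstyle\sum_A\lambda_Aa_A^2,\\ C_3&=(4\nu-2)a^3-\tfrac{13}2a^2\sigma^*+\textstyle\sum_A\lambda_A\big(\lambda_A^2a^2a_A+a\,a_A^2+\tfrac12a_A^3\big).\end{aligned}$$

To the same order,

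$$\int\frac{dx_\parallel}{\pi|\mathbf p|}U_1^2=\frac{g^2}{L}-\frac{2g\gamma a\mathbf p^2}{L^2}+\frac{(g^2+3\gamma^2\mathbf p^2)a^2\mathbf p^2}{2L^3}-\frac{3g\gamma a^3\mathbf p^4}{2L^4},$$

with $\partial L/\partial\mathbf p^2=-\sum_A\lambda_Aa_A/2\gamma_A$. Inserting these in (3.22) reproduces the aligned-spin result of [8,20] through NLO and cubic order in spin, including its dependence on the mass ratio.

## IV. Conclusion

We have obtained a canonical BBH Hamiltonian through order $G^2$, for generic orbits and mass ratios and at all orders in both spins. It contains the leading-order result of [1] and supplies the whole next order of the PN expansion.

The single effective Kerr geometry found in [1] still organizes the dynamics. The complex separation absorbs all but a linear spin dependence of the iteration, and the loop integral localizes on the principal null congruences.

The result is unambiguous through fourth order in the spin of each body. Beyond that, (2.10)–(2.16) convert any admissible Compton factor into a Hamiltonian, and (2.18)–(2.20) do so explicitly for the amplitude of [16]. We have not determined which contact terms describe a physical black hole, and we have omitted horizon absorption. The next PN order requires the static potential at order $G^3$, which remains to be found at all orders in spin.
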